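\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\x{\times}
\def\but{\setminus}
\def\phi{\varphi}
\renewcommand{\:}{\colon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Homology and cohomology of Polish spaces]
{Homology and cohomology of finite-dimensional Polish spaces detect the same equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

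\begin{abstract}
Steenrod--Sitnikov homology of a space is computed from its compact subsets, and \v Cech cohomology
from its neighborhoods. For Polish spaces the universal coefficient formulas relating the two fail.
We prove that nevertheless a map between finite-dimensional Polish spaces induces isomorphisms in one
of these theories if and only if it does so in the other. Such a map then induces isomorphisms in every
generalized (co)homology theory satisfying map excision. Homology isomorphisms are cohomology
isomorphisms without any assumption on dimension. In particular, a map between finite-dimensional
Polish spaces which is a strong shape equivalence preserves Steenrod--Sitnikov homology. For such maps
this answers a question of Sklyarenko in the affirmative.

We also prove a Whitehead theorem that needs no local compactness: a fine shape morphism between
connected, locally connected, finite-dimensional Polish spaces is invertible if it induces
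isomorphisms of the Steenrod--Sitnikov homotopy groups. These results have analogues for
$\sigma$-compact spaces, and all proofs are in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

A map between polyhedra induces isomorphisms in integral homology if and only if it induces
isomorphisms in integral cohomology. The same holds for maps between compacta, with Steenrod homology
and \v Cech cohomology. In both cases the reason is a universal coefficient formula.

For a general metrizable space $X$ one uses Steenrod--Sitnikov homology $H_*(X)$, the direct limit of
the Steenrod homology of the compact subsets of $X$, and \v Cech cohomology $H^*(X)$, the direct limit
of the cohomology of its ANR neighborhoods. Compact subsets can be very far from neighborhoods, and the
universal coefficient formulas are lost. For each $n>0$ there is an $n$-dimensional Polish space with
$H^n\ne0$ and with $H_k=0$ for all $k>0$ (Example~\ref{no-ucf}).

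The known links between the two sides rely on countability. A {\it local compactum} (a locally compact
separable metrizable space) has a cofinal sequence of compact subsets, and Petkova \cite{Pe} expressed
its cohomology in terms of these. A {\it coronated polyhedron} (a metrizable space that becomes a
polyhedron when some compactum is removed) has a sequential polyhedral resolution, and Melikhov
\cite{Cor} expressed its homology in terms of that. He also obtained the following.

\begin{theorem}[Melikhov \cite{Cor}] \label{cor-inv}
On coronated polyhedra, every generalized homology theory satisfying map excision, and in particular
$H_*$, factors through the strong shape category.
\end{theorem}

This addresses a question of Sklyarenko (see \cite{Cor}, \cite{FS1}): is Steenrod--Sitnikov homology
a strong shape invariant? A typical Polish space has neither a cofinal sequence of compact subsets nor
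a sequential resolution. We show that equivalences can be recognized without either.

The spaces $X$, $Y$ below are nonempty, separable and metrizable. Coefficients are integers unless
stated otherwise.

\subsection{Homology versus cohomology}

We use Melikhov's fine shape \cite{FS1}, whose definition is recalled in \S\ref{models}. Every fine
shape equivalence is a strong shape equivalence, and hence a shape equivalence \cite{FS1}.
By $\Sigma X$ we denote the suspension with the metric topology.

\begin{maintheorem} \label{main-hom}
Let $X$ and $Y$ be finite-dimensional spaces, both Polish or both $\sigma$-compact.
The following are equivalent for a map $f\:X\to Y$:
\begin{enumerate}
\item $f$ induces isomorphisms in Steenrod--Sitnikov homology;
\item $f$ induces isomorphisms in \v Cech cohomology;
\item $\Sigma^2f$ is a fine shape equivalence;
\item $f$ induces isomorphisms in every generalized homology or cohomology theory on closed pairs of
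metrizable spaces that satisfies map excision.
\end{enumerate}
\end{maintheorem}

Conditions (3) and (4) do not follow from (1) in infinite dimensions, since Taylor's compactum
\cite{Ta} is acyclic but has nontrivial K-theory. Condition (2) still does.

\begin{maintheorem} \label{main-inf}
Let $X$ and $Y$ be both Polish or both $\sigma$-compact, of any dimension. If a map $X\to Y$ induces
isomorphisms in integral Steenrod--Sitnikov homology, then it induces isomorphisms in \v Cech
cohomology and in Steenrod--Sitnikov homology with arbitrary coefficients.
\end{maintheorem}

Since \v Cech cohomology is a shape invariant, Theorem~\ref{main-hom} yields

\begin{corollary} \label{skl}
Let $X$ and $Y$ be finite-dimensional, both Polish or both $\sigma$-compact. If a map $X\to Y$ is a
strong shape equivalence, or merely a shape equivalence, then it induces isomorphisms in
Steenrod--Sitnikov homology, and in every generalized homology theory as in (4).
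\end{corollary}

For $H_*$ the same holds for fine shape morphisms in place of maps (Theorem~\ref{hom-cohom}).
We make no claim about isomorphisms of the strong shape category that do not come from fine shape
morphisms. Thus Corollary~\ref{skl} does not assert a factorization of functors as in
Theorem~\ref{cor-inv}. Note also that it cannot be proved by identifying $H_*$ with strong homology,
since under the continuum hypothesis the two differ already on local compacta \cite{MP}.

\subsection{The Whitehead theorem}

Let $\pi_k(X)$ denote the Steenrod--Sitnikov homotopy group, that is, the direct limit of the Steenrod
homotopy groups of the compact subsets of $X$. The Whitehead theorem for these groups holds for
connected finite-dimensional compacta \cite{St}. The closest non-compact result is the following.

\begin{theorem}[Melikhov \cite{FS2}]
Let $X$ and $Y$ be locally connected finite-dimensional local compacta with trivial $\pi_0$ and
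$\pi_1$. A pointed fine shape morphism $X\to Y$ that is bijective on all $\pi_k$ is a fine shape
equivalence.
\end{theorem}

It is shown in \cite{FS2} that local connectedness is needed here, and it is asked there whether the
hypothesis on $\pi_1$ is needed. We remove local compactness, and that hypothesis along with it.

\begin{maintheorem} \label{main-wh}
Let $X$ and $Y$ be connected, locally path-connected, finite-dimensional spaces, both Polish or both
$\sigma$-compact. A fine shape morphism $X\to Y$ that induces isomorphisms on $\pi_k$ for all $k\ge1$
is a fine shape equivalence.
\end{maintheorem}

Recall that a locally connected Polish space is locally path-connected. The choice of basepoints is
immaterial by Lemma~\ref{connected}. We also obtain a criterion with no connectedness assumptions:
fine shape equivalences are detected by zero-dimensional compacta (Theorem~\ref{trees}).

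In the simply connected case all these notions of equivalence agree.

\begin{maintheorem} \label{main-sc}
Let $X$ and $Y$ be as in Theorem~\ref{main-wh}, with $\pi_1(X)=\pi_1(Y)=1$.
The following are equivalent for a map $f\:X\to Y$:
\begin{enumerate}
\item $f$ is a fine shape equivalence;
\item $f$ is a strong shape equivalence;
\item $f$ is a shape equivalence;
\item $f$ induces isomorphisms on $H^*$;
\item $f$ induces isomorphisms on $H_*$;
\item $f$ induces isomorphisms on $\pi_*$.
\end{enumerate}
\end{maintheorem}

Example~\ref{archipelago} shows that one cannot omit the condition on $\pi_1$ here, nor replace
$\Sigma^2f$ by $f$ in Theorem~\ref{main-hom}. That example also gives negative answers to the two
problems on homotopy groups posed in \cite{Cor}.

\subsection{The method}

We regard $X$ as lying at infinity of a locally finite complex. Each theorem then comes down to filling
countably many cycles or spheres, subject to one condition for each compact subset of $X$. This is done
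in two steps.

First, a Baire category argument passes from single fillings to fillings that are uniform over one
compact set. It follows the pattern of the open mapping theorem (compare \cite{DW}) and works for all
separable metrizable spaces. It replaces the results of \cite{FS2} on direct sequences of towers, which
need local compactness.

Second, a selection lemma makes the fillings uniform over all compact sets at once. This lemma is a
discrete form of known theorems: a compact covering map between separable metrizable spaces is
inductively perfect if its domain is Polish (Christensen \cite{Ch}, Saint Raymond \cite{SR}) or if its
range is $\sigma$-compact (Ostrovsky, Just and Wicke; see \cite{JW}, \cite{DS1}). We include a direct
proof. Passing from chains to cochains exchanges $X$ with its complement in a cube, and so exchanges
Polish with $\sigma$-compact spaces. This is why both cases of the lemma are needed, even for the
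Polish case of Theorem~\ref{main-hom}.

The chain complexes of \S\ref{homology} are essentially those of \cite{Ax}. The use of sequences of
spheres tending to infinity goes back to Brown's proper Whitehead theorem \cite{Br}.

\begin{problem}
Do Theorems \ref{main-hom} and \ref{main-wh} hold for Borel subsets of Euclidean spaces?
\end{problem}

The answer may depend on set theory. Debs and Saint Raymond \cite{DS2} proved that all compact covering
maps between Borel sets are inductively perfect if and only if $\aleph_1^{L(\alpha)}<\aleph_1$ for
every real $\alpha$.

\section{Null families}

Let $M$ be a separable metrizable space and $X$ a closed subset such that $M\but X$ is locally compact.
A countable indexed family of compact subsets of $M$ is called {\it null} if its union is relatively
compact in $M$ and each compact subset of $M\but X$ meets only finitely many of its members. A family
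of maps of compacta into $M\but X$ is null if the family of their images is.

\subsection{Telescopic models} \label{models}

Let $R=[0,\infty)$. If $X$ is finite-dimensional, we embed it in a cube $I^n$ and set
\[A_X=I^n\x R,\qquad M_X=A_X\cup X\x\{\infty\}\subset I^n\x[0,\infty].\]
We identify $X$ with $X\x\{\infty\}$. We make $A_X$ a locally finite regular cell complex with cells
$q\x\{m\}$ and $q\x[m,m+1]$, where $q$ runs over the faces of the cubes of side $2^{-m}$ that subdivide
$I^n$.

An infinite-dimensional $X$ is embedded in $I^\infty$. We then take $A_X=\bigcup_m I^m\x[m,\infty)$,
with the analogous cells ($q\subset I^m$), and define $M_X$ as before. This case is needed only for
Theorem~\ref{main-inf}.

In both cases $A_X$ is contractible, the diameters of its cells tend to zero, and $M_X$ is an absolute
retract containing $X$ as a closed Z-set. If $X$ is Polish or $\sigma$-compact, so is $M_X$. A subset
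of $A_X$ is {\it bounded} if it is relatively compact in $M_X$. A map into $A_X$ is bounded if its
image is, and a set of cells is bounded if its union is.

A map $\phi\:A_X\to A_Y$ is {\it approaching} if it takes each sequence that has a cluster point in $X$
to a sequence that has a cluster point in $Y$. Equivalently, $\phi$ takes null families to null
families. It suffices to check this on bounded sets of closed cells. An approaching map is proper and
bounded on each bounded subcomplex.

{\it Fine shape morphisms} $X\to Y$ are the classes of approaching maps under approaching homotopies
$A_X\x I\to A_Y$ \cite{FS1}. A map $f\:X\to Y$ determines such a class, by restricting an extension
$\bar f\:M_X\to M_Y$ with $\bar f^{-1}(Y)=X$. Since cells become small, cellular approximation can be
done by an approaching homotopy. So we always take $\phi$ to be cellular.

If $X\subset I^n$, every bounded set lies in a {\it bounded telescope}. By this we mean a bounded
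subcomplex $\bigcup_m B_m\x[m,m+1]$, where $I^n=B_0\supset B_1\supset\cdots$. Indeed, for $m>0$ let
$B_m$ be the union of the cubes of side $2^{-m}$ that meet the projection of the part of the given set
lying over $[m,\infty)$. Bounded telescopes are contractible.

\subsection{A selection lemma}

\begin{lemma} \label{selection}
Let $P$ and $E$ be separable metrizable spaces, let $\Lambda\subset P$ be countable, and let
$E_\sigma\subset E$ for $\sigma\in\Lambda$. Suppose that for each compact $L\subset P$ some compact
subset of $E$ meets all $E_\sigma$, $\sigma\in L\cap\Lambda$.

If $E$ is Polish or $P$ is $\sigma$-compact, then there are $e_\sigma\in E_\sigma$ such that
$\{e_\sigma\mid\sigma\in L\cap\Lambda\}$ is relatively compact in $E$ for each compact $L\subset P$.
\end{lemma}

\begin{proof}
Say that a compact $K\subset E$ {\it serves} $L$ if it meets all $E_\sigma$, $\sigma\in L\cap\Lambda$.
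For $F\subset P$ closed and $V\subset E$ open, call $(F,V)$ {\it sound} if each compact subset of $F$
is served by a compact subset of $V$. Thus $(P,E)$ is sound. Write $C^{(n)}$ for the closed
$\frac1n$-neighborhood of a set $C\subset P$.

\smallskip
{\it Claim. If $(F,V)$ is sound and $C\subset F$ is compact and nonempty, then $C$ is served by a
compact $K\subset V$ such that for each open $V'\supset K$ some pair $(F\cap C^{(n)},V')$ is sound.}
\smallskip

Fix a countable base of $E$ that is closed under finite unions. Let $U_1,U_2,\dots$ be those of its
members $U$ for which no pair $(F\cap C^{(n)},U)$ is sound. Choose a compact
$L_i\subset F\cap C^{(i)}$ that is not served by any compact subset of $U_i$. Then
$L=C\cup\bigcup_iL_i$ is a compact subset of $F$, so it is served by a compact $K\subset V$. This $K$
lies in no $U_i$. Each open $V'\supset K$ contains a basic set that contains $K$, and this basic set is
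not among the $U_i$. The claim follows.

{\it Case 1: $E$ is Polish.} Fix a complete metric on $E$. We build a tree of sound pairs with root
$(P,E)$ at level $0$. Let $(F,V)$ be a node of level $j-1$. Apply the claim to each point of $F$, and
refine the resulting cover of $F$. We get sound pairs $(F',V')$ such that the sets $F'$ form a locally
finite closed cover of $F$, and each $V'$ lies in $V$ and in finitely many balls of radius $\frac1j$.
These are the children of $(F,V)$. The closed sets of each level form a locally finite family in $P$.

Enumerate $\Lambda$. For its $j$th element $\sigma$ choose a node $(F,V)$ of level $j$ with
$\sigma\in F$, and choose $e_\sigma\in E_\sigma\cap V$. A compact $L$ meets only finitely many closed
sets of level $j$. Hence all but finitely many $e_\sigma$, $\sigma\in L\cap\Lambda$, lie in finitely
many balls of radius $\frac1j$. So these points form a totally bounded set.

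{\it Case 2: $P$ is the union of compact sets $C_1,C_2,\dots$.} We build a different tree with the same
root. Let $(F,V)$ be a node of level $j-1$, and let $C=F\cap C_j$. If $C=\emptyset$, its only child is
$(F,V)$.

Otherwise let $K=K(F,V)$ be given by the claim. Let $V_0=V$, and for $n>0$ let $V_n$ be the
intersection of $V$ with the open $\frac1n$-neighborhood of $K$. Choose closed neighborhoods
$P=O_0\supset O_1\supset\cdots$ of $C$ such that $O_n\subset C^{(n)}$ and $(F\cap O_n,V_n)$ is sound for
$n>0$. The children of $(F,V)$ are the pairs $(F\cap\overline{O_n\but O_{n+1}},\,V_n)$, $n\ge0$. Their
closed sets cover $F\but C$, miss $C$, and are locally finite outside $C$. Hence the closed sets of
level $j$ cover the complement of $C_1\cup\dots\cup C_j$ and are locally finite at its points.

Given $\sigma\in\Lambda$, let $j$ be least with $\sigma\in C_j$. Choose a node $(F,V)$ of level $j-1$
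with $\sigma\in F$, and choose $e_\sigma\in E_\sigma\cap K(F,V)$. Call the path from the root to this
node the branch of $\sigma$.

It remains to show that if $\sigma_i\to p$ in $P$, then $e_{\sigma_i}$ has a convergent subsequence.
Let $j$ be least with $p\in C_j$. For large $i$ the branch of $\sigma_i$ reaches level $j-1$. By local
finiteness we may assume that all these branches pass through the same node $(F,V)$ of that level.
Then $p\in C=F\cap C_j$. For each $i$, either $e_{\sigma_i}\in K(F,V)$, or the branch continues through
the $n_i$th child and $e_{\sigma_i}\in V_{n_i}$. Here $n_i\to\infty$, because the closed set of each
child misses $p$. So the distance from $e_{\sigma_i}$ to the compact set $K(F,V)$ tends to zero.
\end{proof}

\begin{corollary} \label{null-selection}
Let $\Lambda$ be a countable subset of a separable metrizable space $P$, and call $B\subset\Lambda$
bounded if it is relatively compact in $P$. Let $(M,X)$ be as at the start of this section. Suppose
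that each $\sigma\in\Lambda$ has a set of options, and each option has a compact support in $M$.
Suppose that for each bounded $B$ one can choose options for all $\sigma\in B$ whose supports form a
null family.

If $M$ is Polish or $P$ is $\sigma$-compact, then one can choose options for all $\sigma\in\Lambda$ so
that their supports form a null family over every bounded $B$.
\end{corollary}

\begin{proof}
Let $\mathcal K(M)$ be the hyperspace of compact subsets of $M$, and let
\[E=\{(K,i)\in\mathcal K(M)\x(\N\cup\{\infty\})\mid i<\infty\text{ or }K\subset X\}.\]
This is a $G_\delta$ subset of the product, so it is Polish if $M$ is. For $J\subset\N$, a family
$(K_i)_{i\in J}$ is null if and only if $\{(K_i,i)\mid i\in J\}$ is relatively compact in $E$.
Enumerate $\Lambda$ as $\sigma_1,\sigma_2,\dots$, let $E_{\sigma_i}$ consist of the pairs $(K,i)$ where
$K$ is the support of an option for $\sigma_i$, and apply Lemma~\ref{selection}.
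\end{proof}

\subsection{Two category lemmas}

\begin{lemma} \label{baire}
Let $G$ be a Polish group and $M$ a separable metrizable space. For open $V\subset M$ let
$\Gamma(V)\subset G$ be sets that increase with $V$. Suppose that for each $\gamma\in G$ there is a
compact $K_\gamma\subset M$ such that $\gamma\in\Gamma(V)$ whenever $V\supset K_\gamma$. Then there is
a compact $K\subset M$ such that $\Gamma(V)$ is non-meager whenever $V\supset K$.
\end{lemma}

\begin{proof}
Fix a countable base of $M$ that is closed under finite unions. Choose a $\gamma$ that lies in no
meager set $\Gamma(V)$ with $V$ basic, and take $K=K_\gamma$.
\end{proof}

\begin{lemma} \label{series}
Let $\Gamma_0=G,\Gamma_1,\Gamma_2,\dots$ be non-meager subgroups of a Polish group $G$, and let
$\gamma_i\to1$ in $G$. Then there are integers $j(i)\to\infty$ and elements $\delta_{ij}\in\Gamma_j$,
$j\ge j(i)$, such that each $\gamma_i$ is the convergent product
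$\delta_{i,j(i)}\delta_{i,j(i)+1}\cdots$.
\end{lemma}

\begin{proof}
Each closure $\bar\Gamma_j$ has nonempty interior, so it is an open subgroup. Hence we can choose
$j(i)\to\infty$ with $\gamma_i\in\bar\Gamma_{j(i)}$. Fix $i$ and put $\rho_{j(i)}=\gamma_i$. Given
$\rho_j\in\bar\Gamma_j$, choose $\delta_{ij}\in\Gamma_j$ so close to $\rho_j$ that
$\rho_{j+1}=\delta_{ij}^{-1}\rho_j$ lies in $\bar\Gamma_{j+1}$ and within $2^{-j}$ of $1$. The partial
products equal $\gamma_i\rho_{j+1}^{-1}$, and so they converge to $\gamma_i$.
\end{proof}

We will also use that a subgroup of countable index in a non-meager subgroup is non-meager.

\section{Homology} \label{homology}

\subsection{Framed complexes}

A {\it frame} $(\Lambda,Z,X)$ consists of a compactum $\Lambda\cup Z$, in which $\Lambda$ is a countable
set of isolated points and $Z$ is its complement, and a subset $X\subset Z$. We call the frame Polish
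or $\sigma$-compact if $X$ is; then so is $\Lambda\cup X$.

A subset of $\Lambda$ is {\it bounded} if all its cluster points lie in $X$, and {\it cobounded} if
they all lie in $Z\but X$. By considering convergent sequences, one sees that a set is bounded if and
only if it has finite intersection with every cobounded set. The {\it dual frame} is
$(\Lambda,Z,Z\but X)$. Duality exchanges bounded and cobounded sets, and it exchanges Polish and
$\sigma$-compact frames.

A {\it chain} with coefficients in an abelian group is a function on $\Lambda$ with bounded support.
A family of chains is {\it null} if the closures of their supports in $\Lambda\cup X$ form a null
family. This means that the union of the supports is bounded and each $\sigma\in\Lambda$ lies in only
finitely many of them. The pointwise sum of a null family is a chain.

An integer matrix $h=(h_{\tau\sigma})$, with $\sigma$ in a frame $\Lambda$ and $\tau$ in a frame
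$\Lambda'$, is {\it admissible} if it has only finitely many nonzero entries in $D\x B$ whenever
$B\subset\Lambda$ is bounded and $D\subset\Lambda'$ is cobounded. Equivalently, for each bounded $B$
the columns $h_\sigma$, $\sigma\in B$, form a null family of chains.

By the second description, $h$ acts on chains with any coefficients by
$c\mapsto\sum_\sigma c(\sigma)h_\sigma$. This action preserves null families and their sums, and
products of admissible matrices are admissible. By the first description, the transpose of $h$ is an
admissible matrix between the dual frames.

A {\it framed complex} $C$ is a sequence of frames $(\Lambda_k,Z_k,X_k)$, $k\ge0$, with admissible
matrices $\partial$ from $\Lambda_k$ to $\Lambda_{k-1}$ such that $\partial\partial=0$. Its homology is
that of its chains. Its cohomology is that of the chains on the dual frames, with the transposed
differentials. We call $C$ {\it contractible} if $\partial h+h\partial=1$ for some admissible matrices
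$h$. In that case its homology and cohomology vanish with all coefficients.

\subsection{Acyclic complexes are contractible}

\begin{lemma} \label{null-cycles}
If $C$ is a framed complex with $H_k(C)=0$, then every null sequence of $k$-cycles $z_i$ bounds a null
sequence of chains.
\end{lemma}

\begin{proof}
For $a\in G=\Z^\N$ let $z(a)=\sum_ia_iz_i$. This is a cycle, and each of its values depends on only
finitely many $a_i$. For $V$ open in $\Lambda_{k+1}\cup X_{k+1}$, let $\Gamma(V)$ be the subgroup of
those $a$ for which $z(a)=\partial c$, where the closure of the support of $c$ lies in $V$. Since
$H_k(C)=0$, Lemma~\ref{baire} applies and gives a compact set $K$. For $j>0$ let $V_j$ be the open
$\frac1j$-neighborhood of $K$.

Let $\Gamma_j$ be defined like $\Gamma(V_j)$, with the additional condition that $c$ vanishes on the
first $j$ elements of $\Lambda_{k+1}$. It has countable index in $\Gamma(V_j)$, so it is non-meager.
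Let $\Gamma_0=G$.

By Lemma~\ref{series}, the $i$th unit vector of $G$ is a sum $\sum_{j\ge j(i)}\delta_{ij}$ with
$\delta_{ij}\in\Gamma_j$ and $j(i)\to\infty$. Let $c_{ij}$ be a chain witnessing that
$\delta_{ij}\in\Gamma_j$. For each $j$ there are only finitely many $c_{ij}$, so these chains form a
null family. Hence the chains $c_i=\sum_jc_{ij}$ form a null sequence, and
$\partial c_i=\sum_jz(\delta_{ij})=z_i$.
\end{proof}

\begin{theorem} \label{contraction}
Let $C$ be a framed complex whose frames are all Polish or all $\sigma$-compact. If $H_k(C)=0$ for all
$k$, then $C$ is contractible.
\end{theorem}

\begin{proof}
We construct $h_k$, from $\Lambda_k$ to $\Lambda_{k+1}$, by induction, starting from $h_{-1}=0$.
By the induction hypothesis the admissible matrix $z=1-h_{k-1}\partial$ satisfies $\partial z=0$. So
for each bounded $B\subset\Lambda_k$ its columns $z_\sigma$, $\sigma\in B$, form a null family of
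cycles.

Let an option for $\sigma$ be a chain $c$ with $\partial c=z_\sigma$. By Lemma~\ref{null-cycles} there
is a null choice of options over each bounded $B$. Apply Corollary~\ref{null-selection} with
$P=\Lambda_k\cup X_k$ and $M=\Lambda_{k+1}\cup X_{k+1}$. We obtain chains $c_\sigma$ that are the
columns of an admissible matrix $h_k$, and $\partial h_k=z$.
\end{proof}

\subsection{The cone of an approaching map}

The $k$-cells of $A_X$, identified with their centers, form a frame. Here $Z$ is the cube at infinity,
with its given subset $X$. Since cells become small, the incidence numbers form admissible matrices.
So we get a framed complex $C(X)$. A cellular approaching map induces an admissible chain map.

\begin{lemma}[compare \cite{Ax}] \label{cellular}
With any coefficients, $H_k\big(C(X)\big)\simeq\tilde H_{k-1}(X)$ and
$H^k\big(C(X)\big)\simeq\tilde H^{k-1}(X)$, naturally with respect to fine shape morphisms.
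\end{lemma}

\begin{proof}
Since $M_X$ is contractible, the groups on the right are $H_k(M_X,X)$ and $H^k(M_X,X)$.

Compact sets of the form $B\cup K$, where $B$ is a bounded subcomplex and $K\subset X$, are cofinal
among the compact subsets of $M_X$. The Steenrod homology of $(B\cup K,K)$ is the homology of $B$ based
on infinite cellular chains \cite{Mi}. Passing to the direct limit gives the first isomorphism.

Sets of the form $X\cup N$, where $N$ is a subcomplex containing all cells except for a cobounded set,
are cofinal among the neighborhoods of $X$. By tautness \cite[6.6.3]{Sp} and excision,
$H^k(M_X,X)\simeq\colim_NH^k(A_X,N)$. A cellular cochain vanishes on some such $N$ if and only if its
support is cobounded. This gives the second isomorphism.

An approaching map sends each $B$ properly into some $B'$, and the preimage of each $N'$ contains some
$N$. So both computations are natural.
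\end{proof}

For a cellular approaching map $\phi\:A_X\to A_Y$, let $C(\phi)$ be the algebraic mapping cone of
$C(X)\to C(Y)$. Its $k$th frame is the disjoint union of the $(k-1)$st frame of $C(X)$ and the $k$th
frame of $C(Y)$.

Theorem~\ref{main-inf}, and the equivalence of (1) and (2) in Theorem~\ref{main-hom}, are consequences
of the following.

\begin{theorem} \label{hom-cohom}
Let $X$ and $Y$ be both Polish or both $\sigma$-compact, and let $\phi$ represent a fine shape morphism
$X\to Y$. Suppose that one of the following holds:

(a) $\phi$ induces isomorphisms on $H_*$;

(b) $X$ and $Y$ are finite-dimensional and $\phi$ induces isomorphisms on $H^*$.

\noindent
Then $C(\phi)$ is contractible. Consequently $\phi$ induces isomorphisms in homology and in cohomology
with all coefficients.
\end{theorem}

\begin{proof}
In case (a), $C(\phi)$ has trivial homology by Lemma~\ref{cellular}, and Theorem~\ref{contraction}
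applies.

In case (b), $C(\phi)$ has only finitely many nonempty frames. So the dual frames with the transposed
differentials, numbered in reverse order, form a framed complex. Its frames are all $\sigma$-compact or
all Polish, and its homology is trivial by Lemma~\ref{cellular}. By Theorem~\ref{contraction} it has an
admissible contraction. The transpose of this contraction contracts $C(\phi)$.
\end{proof}

\section{Fine shape equivalences} \label{equivalences}

In this section and the next, $X$ and $Y$ are finite-dimensional. We write $A=A_X$ and $W=A_Y$, and
$\phi\:A\to W$ is a cellular approaching map.

\subsection{Lifting cells}

A {\it $k$-problem} is a pair of maps $u\:S^{k-1}\to A$ and $v\:D^k\to W$ with $v|_{S^{k-1}}=\phi u$.
A {\it solution} consists of an extension $u'\:D^k\to A$ of $u$ and a homotopy $\phi u'\simeq v$ rel
$S^{k-1}$. The support of a problem or of a solution is the union of the images of these maps. It is a
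compact subset of $M_X\sqcup M_Y$, so we can speak of null families of problems and of solutions.
Every single problem has a solution, since $A$ and $W$ are contractible.

\begin{proposition} \label{lifting}
Let $X$ and $Y$ be both Polish or both $\sigma$-compact. Suppose that for each $k\ge0$ every null
sequence of $k$-problems has a null sequence of solutions. Then $\phi$ is a fine shape equivalence.
\end{proposition}

\begin{proof}
Let $(Z,Z_0)$ be either $(W,\emptyset)$ or $(A\x I,\,A\x\partial I)$. Let $u\:Z_0\to A$ and
$v\:Z\to W$ be approaching maps with $\phi u=v|_{Z_0}$. We claim that $u$ extends to an approaching map
$Z\to A$ such that $\phi u\simeq v$ by an approaching homotopy.

Suppose that $u$ and the homotopy are defined on the union of $Z_0$ and the $(k-1)$-skeleton, and are
null over every bounded set of cells. For a $k$-cell $\sigma$ not in $Z_0$, the maps
$u|_{\partial\sigma}$ and $v|_\sigma$ and the homotopy on $\partial\sigma$ make up a $k$-problem.
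A solution of it extends $u$ and the homotopy over $\sigma$. Over a bounded set of cells these problems
form a null family, so they have a null family of solutions.

The cells $\sigma$ correspond to cells of $W$, respectively of $A$. So we may apply
Corollary~\ref{null-selection}, with $P$ the union of their centers and $Y$, respectively $X$, and with
$M=M_X\sqcup M_Y$. It gives solutions for all $\sigma$ that are null over every bounded set. As $Z$ is
finite-dimensional, the claim follows by induction.

The claim for $v=\id_W$ gives an approaching map $\psi\:W\to A$ with $\phi\psi\simeq\id$. Now take for
$v$ the resulting homotopy from $\phi\psi\phi$ to $\phi$, and let $u$ be $\psi\phi$ on $A\x\{0\}$ and
$\id$ on $A\x\{1\}$. The claim gives $\psi\phi\simeq\id$.
\end{proof}

\subsection{A homological criterion}

We call a chain {\it finite} if its support is finite.

\begin{lemma} \label{finite}
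If $C(\phi)$ is contractible, then every null sequence of finite cycles $z_i$ of $C(\phi)$ bounds a
null sequence of finite chains.
\end{lemma}

\begin{proof}
All $z_i$ lie in the cone of a restriction of $\phi$ to a map between bounded telescopes. These
telescopes are contractible. So $z_i=\partial d_i$, where the $d_i$ are finite and supported in one
bounded set.

Let $h$ be the contraction. The chains $c_i=hz_i$ form a null sequence, and $\partial c_i=z_i$. The
chains $e_i=h(c_i-d_i)$ are supported in one bounded set, and $\partial e_i=c_i-d_i$. Let $e_i'$ be
obtained from $e_i$ by replacing its values on the first $i$ cells by zero. Then the $e_i'$ form a null
sequence. The chains
\[c_i-\partial e_i'=d_i+\partial(e_i-e_i')\]
have boundaries $z_i$. The left side shows that they form a null sequence, and the right side shows
that they are finite.
\end{proof}

Say that $X$ has {\it null fillings} if, for $j=0,1$, every null sequence of maps $S^j\to A_X$ extends
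to a null sequence of maps $D^{j+1}\to A_X$.

\begin{proposition} \label{hurewicz}
Let $X$ and $Y$ be both Polish or both $\sigma$-compact, and let both have null fillings. If $\phi$
induces isomorphisms on $H_*$, then it is a fine shape equivalence.
\end{proposition}

\begin{proof}
We verify the hypothesis of Proposition~\ref{lifting} by induction on $k$. For $k=0$, fix $x\in X$ and
join the $i$th given point of $W$ to $\phi(x,i)$, using null fillings in $W$. For $k=1$, first fill the
given $0$-spheres in $A$, and then fill the resulting loops in $W$.

Let $k\ge2$, and consider a null sequence of $k$-problems. By a {\it test pair} we mean a finite CW
pair $(Q,Q_0)$ with maps $u\:Q_0\to A$ and $v\:Q\to W$ such that $v|_{Q_0}=\phi u$.

The $i$th problem lies in finite subcomplexes $U_i\subset A$ and $U_i'\subset W$ with
$\phi(U_i)\subset U_i'$, and we can choose these to form null sequences. The mapping cylinder of
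$\phi\:U_i\to U_i'$, together with $U_i$, is a test pair $(Q,Q_0)$. Up to reparametrizing a collar, the
problem factors through a map $w\:(D^k,S^{k-1})\to(Q,Q_0)$. The homology class of $w$ is represented by
a finite cycle of $C(\phi)$ supported in $U_i$ and $U_i'$. By Theorem~\ref{hom-cohom} and
Lemma~\ref{finite}, we can enlarge $U_i$ and $U_i'$, keeping the sequences null, so that $w$ is trivial
in $H_k(Q,Q_0)$.

We now enlarge all these test pairs in finitely many steps. Each step adds finitely many cells to each
pair and keeps the sequence of images null. First, using null fillings, we attach $1$-cells and then
$2$-cells so as to make $Q_0$ simply connected, and then we do the same for $Q$.

Next suppose that $2\le j<k$ and that $(Q,Q_0)$ is $(j-1)$-connected. Then
$\pi_j(Q,Q_0)\simeq H_j(Q,Q_0)$ is finitely generated. Its generators, taken over all $i$, give a null
family of $j$-problems. By induction this family has a null family of solutions. Each solution lets us
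attach a $j$-cell to $Q_0$ and a $(j+1)$-cell to $Q$ that kill the corresponding generator, and extend
$u$ and $v$ over these cells. The new pair is $j$-connected, and both of its members are still simply
connected.

In the end $(Q,Q_0)$ is $(k-1)$-connected. By the Hurewicz theorem, $w$ is homotopic rel $S^{k-1}$ to a
map into $Q_0$. Composing with $u$ and $v$ we get a null sequence of solutions.
\end{proof}

\subsection{Double suspensions}

For $X\subset I^n$, the metric suspension $\Sigma X$ is the subspace of $\Sigma I^n$ consisting of
$X\x(-1,1)$ and the two vertices. It is finite-dimensional, and it is Polish or $\sigma$-compact
if $X$ is.

\begin{lemma} \label{suspension}
$\Sigma^2X$ has null fillings.
\end{lemma}

\begin{proof}
The identity of $\Sigma X$ is homotopic to a map that collapses the two parts $|t|\ge\frac12$ to the
vertices. This map takes each compact set into $\Sigma K$ for some compact $K\subset X$. Applying this
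twice, we see that the inclusion of any compact $C\subset\Sigma^2X$ is homotopic in $\Sigma^2X$ to a
map into $\Sigma^2K$, for some nonempty compact $K\subset X$.

Embed $\Sigma^2X$ in $I^N$. Consider a null sequence of maps $S^j\to I^N\x R$, $j\le1$, and let $C$ be
the set of its cluster points at infinity. Extend the above homotopy to a homotopy of $I^N$ starting at
the identity, and apply it to the first coordinate. This gives a null sequence of homotopies, after
which all cluster points lie in $\Sigma^2K$.

Now $\Sigma^2K$ is an inverse limit of simply connected polyhedra. So its $\frac1m$-neighborhood $U_m$
contains a neighborhood $U_m'$ such that every map $S^j\to U_m'$ extends to a map $D^{j+1}\to U_m$.
For large $i$, the $i$th sphere lies in $U'_{m(i)}\x[m(i),\infty)$, where $m(i)\to\infty$. We fill it in
$U_{m(i)}\x[m(i),\infty)$, and we fill the remaining finitely many spheres arbitrarily.
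\end{proof}

\begin{proof}[Proof of Theorem \ref{main-hom}]
Conditions (1) and (2) are equivalent by Theorem~\ref{hom-cohom}. By the suspension isomorphism, $f$
induces isomorphisms in a generalized (co)homology theory if and only if $\Sigma^2f$ does. So (1)
implies (3) by Lemma~\ref{suspension} and Proposition~\ref{hurewicz}.

Every (co)homology theory on closed pairs of metrizable spaces that satisfies map excision is fine
shape invariant \cite{FS1}. Hence (3) implies (4). Finally, (4) implies (1), since $H_*$ satisfies map
excision.
\end{proof}

\section{Homotopy}

For a locally finite CW complex $Z$, let $\M(Z,X)$ be the simplicial set whose $q$-simplexes are the
proper bounded maps $Z\x\Delta^q\to A_X$. It is a Kan complex, and restriction to a subcomplex is a Kan
fibration, by the usual cell-by-cell retractions. An approaching map $\phi$ induces a map
$\M(Z,X)\to\M(Z,Y)$.

If $T$ is a locally finite tree, then $\M(T,X)$ is the space of fine shape morphisms to $X$ from the
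zero-dimensional compactum of ends of $T$. In particular, $\pi_k(X,x)$ is the $k$th homotopy group of
$\M(R,X)$, based at the ray $r(t)=(x,t)$ (see \cite{FS2}).

\subsection{Reduction to trees}

The following coloring trick is modeled on a construction of Segal \cite{Se}. For related results on
non-degenerate inverse sequences see \cite{FS3}.

\begin{lemma} \label{coloring}
Let $\Theta$ be the mapping telescope of an inverse sequence of compact polyhedra of dimension $\le n$.
Then $\Theta$ is dominated, in the proper homotopy category, by the telescope $\Theta'$ of an inverse
sequence of finite complexes of dimension $\le n+1$ with the following property.

Let $\Theta'_i$ be the telescope of the $i$-skeleta. Then $\Theta'_i$ is obtained from $\Theta'_{i-1}$
by attaching $D^i\x\Phi_i$ along a proper map of $S^{i-1}\x\Phi_i$, where $\Phi_i$ is a finite disjoint
union of locally finite trees.
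\end{lemma}

\begin{proof}
Replacing the bonding maps by homotopic ones does not change the proper homotopy type of $\Theta$. So
we may assume that they are simplicial maps $p\:K_{m+1}\to K_m$.

Let $K_m'$ have as vertices the pairs $(v,c)$, where $v$ is a vertex of $K_m$ and
$c\in\{0,\dots,n+1\}$ is a color. A set of vertices spans a simplex if their colors are distinct and
their first coordinates lie in a simplex of $K_m$. The bonding maps are $(v,c)\mapsto(pv,c)$. They send
each $i$-simplex onto an $i$-simplex and preserve the order of vertices given by the colors. So we can
take $\Phi_i$ to be the telescope of the finite sets of $i$-simplexes.

Forgetting colors gives a proper map $q\:\Theta'\to\Theta$. The preimage of a simplex $\sigma$ is a
join of $n+2$ nonempty finite sets, so it is $n$-connected. The preimage of the mapping cylinder of
$\sigma\to p\sigma$ deformation retracts onto $q^{-1}(p\sigma)$, so it is $n$-connected too. Since
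$\dim\Theta\le n+1$, induction over cells gives a map $s\:\Theta\to\Theta'$ that takes each of these
simplexes and cylinders into its preimage. The simplexes and cylinders are contractible, so
$qs\simeq\id$ by a homotopy that preserves each of them. Both $s$ and this homotopy are proper.
\end{proof}

\begin{theorem} \label{trees}
Let $X$ and $Y$ be finite-dimensional, both Polish or both $\sigma$-compact. Then $\phi$ is a fine
shape equivalence if and only if $\M(T,X)\to\M(T,Y)$ is a weak homotopy equivalence for every locally
finite tree $T$.
\end{theorem}

\begin{proof}
The ``only if'' part is clear. For the converse, call $Z$ {\it good} if $\M(Z,X)\to\M(Z,Y)$ is a weak
equivalence. A complex that is properly dominated by a good one is good.

Suppose that $Z$ is obtained by attaching $Z_1$ to $Z_0$ along a proper cellular map of a subcomplex
$Z_{01}\subset Z_1$. Then $\M(Z,-)$ is the pullback of $\M(Z_0,-)$ along the fibration
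$\M(Z_1,-)\to\M(Z_{01},-)$. So $Z$ is good if $Z_0$, $Z_1$ and $Z_{01}$ are. It follows that $\Phi$ and
$D^i\x\Phi$ are good for each finite disjoint union $\Phi$ of locally finite trees. By induction on
$i$, so is $S^i\x\Phi$. By Lemma~\ref{coloring}, all bounded telescopes are good.

Consider a null sequence of $k$-problems $(u_i,v_i)$. Choose bounded telescopes $\Theta_X\subset A$ and
$\Theta_Y\subset W$ that contain their images and satisfy $\phi(\Theta_X)\subset\Theta_Y$. The mapping
cylinder $Z$ of the proper map $\phi\:\Theta_X\to\Theta_Y$ is good, since its projection
$\pi\:Z\to\Theta_Y$ is a proper homotopy equivalence.

Hence the fiber of $\M(Z,X)\to\M(\Theta_X,X)$ over the inclusion maps by a weak equivalence to the
fiber of $\M(Z,Y)\to\M(\Theta_X,Y)$ over $\phi|_{\Theta_X}$. The latter fiber contains $\pi$. So the
inclusion of $\Theta_X$ extends to a proper bounded map $\psi\:Z\to A$, and $\phi\psi\simeq\pi$ rel
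$\Theta_X$ by a proper bounded homotopy.

The $i$th problem determines a map $w_i\:D^k\to Z$ which extends $u_i$, runs along the cylinder on a
collar, and is given by $v_i$ inside the collar. We have $\pi w_i\simeq v_i$ rel $S^{k-1}$ within the
image of $v_i$. The images of the $w_i$ eventually leave each compact subset of $Z$. So the maps
$\psi w_i$, with the homotopies $\phi\psi w_i\simeq\pi w_i\simeq v_i$, form a null sequence of
solutions. Now apply Proposition~\ref{lifting}.
\end{proof}

For a rooted tree $T$ let $\ell\:T\to R$ be the distance from the root.

\begin{lemma} \label{connected}
If $X$ is connected and locally path-connected, then $\M(T,X)$ is connected for every locally finite
tree $T$.
\end{lemma}

\begin{proof}
For finite $T$ this holds because $A$ is contractible. Otherwise let $g=(g_1,g_2)\:T\to I^n\x R$ be
proper and bounded, and let $K\subset X$ be the compact set of its cluster points at infinity.
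Subdivide $T$ so that the diameters of the $g_1$-images of the edges tend to zero. For each vertex $v$
let $x_v\in K$ be a point nearest to $g_1(v)$.

Since $K$ is compact and $X$ is connected and locally path-connected, we can join $x_v$ to $x_w$, for
the edges $vw$, by paths in $X$ whose diameters tend to zero. This defines a map $\hat g\:T\to X$ with
relatively compact image, such that $d(\hat g,g_1)\to0$ at infinity.

Now deform $g$ linearly to $(\hat g,\ell)$. Then contract $\hat g$ to a point within its own image, and
move that point along a path in $X$ to a fixed $x\in X$. These homotopies are proper and bounded, and
they end at $(x,\ell)$.
\end{proof}

\subsection{Clusters of spheres}

Fix $k\ge1$ and a basepoint $*\in S^k$. Given integers $n_i\ge0$ with $n_i\to\infty$, attach to $R$,
for each $i$, a copy of
\[D^{k+1}\x\{n_i\}\ \cup\ S^k\x[n_i,\infty)\]
by identifying $(*,t)$ with $t$. We call the resulting complex $E$ a {\it cluster}. It is contractible,
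and its projection $\ell\:E\to R$ is proper. Up to proper homotopy equivalence rel $R$, it is the
telescope of the finite wedges $E_m=\bigvee_{n_i<m}S^k$, where the bonding maps collapse spheres.

From now on, maps and homotopies are proper and are taken relative to the base ray. Let $G(E)$ be the
group of classes of maps $S^k\x R\to E$. For two clusters $E$, $E'$, the classes of maps $E\to E'$ are
described by the Milnor-type exact sequence \cite{EH} (see also \cite{St}) with outer terms
\[{\lim_m}^1\colim_l\,[\Sigma E_l,E_m']\qquad\text{and}\qquad\lim_m\colim_l\,[E_l,E_m'].\]
There is a similar sequence for $G(E)$. The bonding maps of $(E'_m)$ and $(E_m)$ have sections, and the
sources are wedges of spheres, so the $\lim^1$ terms vanish for all choices of basepoints. We obtain:
\begin{itemize}
\item[(E1)] $G(E)=\lim\pi_k(E_m)$. This is a Polish group, and the classes $\gamma_i$ of the spheres of
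$E$ tend to $1$ in it. The class of a map $S^k\x R\to E$ depends only on its germ at infinity. Maps of
clusters induce continuous homomorphisms.
\item[(E2)] $s\mapsto(s_*\gamma_i)$ is a bijection between the classes of maps $E\to E'$ and the
sequences in $G(E')$ that tend to $1$.
\end{itemize}

Fix a proper bounded ray $r$ in $A$, and use $\phi r$ as the base ray in $W$. Let $[E,X]$ be the set of
classes of bounded maps $E\to A$ that extend $r$, under bounded homotopies. Such a map induces a
homomorphism $G(E)\to\pi_k(X)$.

\begin{lemma} \label{tree-cluster}
Let $T$ be a locally finite rooted tree with infinitely many ends, in which every vertex has a child.
Then there is a cluster $E$ such that $\pi_k\big(\M(T,X),r\ell\big)\simeq[E,X]$ naturally in $X$. The
trivial element corresponds to the class of $r\ell$.
\end{lemma}

\begin{proof}
The elements of the group are represented by maps of the complex $Z$ obtained from $S^k\x T$ by
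attaching $\{*\}\x T$ to $R$ via $\ell$. Since $A$ is contractible, we may cap off the sphere over the
root.

The complex $Z$ is the telescope of the wedges $U_m$ of $k$-spheres indexed by the vertices of level
$m$. The sphere of a vertex is mapped to the sphere of its parent. Let $x_v\in\pi_k(U_m)$ be the
generator corresponding to $v$, and choose one child $v'$ of each vertex $v$.

We define bases of the free (or free abelian) groups $\pi_k(U_m)$ by induction. The basis of level
$m+1$ consists of the basis of level $m$, with each $x_v$ replaced by $x_{v'}$, and of the elements
$x_wx_{v'}^{-1}$, where $w\ne v'$ is a child of $v$. The bonding map takes the elements of the first
kind to the basis of level $m$, and it kills those of the second kind.

So, for a suitable cluster $E$, the bases define homotopy equivalences between the wedges of $E$ and
the $U_m$. These commute with the bonding maps up to pointed homotopy. Hence the capped $Z$ is properly
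homotopy equivalent to $E$ rel $R$.
\end{proof}

The next lemma is a non-abelian version of Lemma~\ref{null-cycles}.

\begin{lemma} \label{cluster-lifting}
Let $g\in[E,Y]$, and suppose that $g_*G(E)\subset\phi_*\pi_k(X)$. Then $g$ lies in the image of
$[E,X]$.
\end{lemma}

\begin{proof}
Write $G=G(E)$, choose a representative $g$, and form the homotopy pullback
\[F=\{(e,\omega,a)\in E\x W^I\x A\mid\omega(0)=g(e),\ \omega(1)=\phi(a)\}.\]
It is contractible, and it has the base ray $\rho(t)=(t,\,\mathrm{const},\,r(t))$. It is a separable
ANR: to extend a map into $F$ over a neighborhood, extend $e$ and $a$ first and then $\omega$.

Let $M$ be the disjoint union of the one-point compactification $E\cup\{\infty\}$, $M_Y$ and $M_X$.
Let $\partial M=\{\infty\}\sqcup Y\sqcup X$, and let
\[M^\sharp=\big((M\but\partial M)\x R\big)\cup\big(\partial M\x\{\infty\}\big)\subset M\x[0,\infty].\]
The support of a point $(e,\omega,a)\in F$ at time $t$ is the compact subset
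$\big(\{e\}\cup\omega(I)\cup\{a\}\big)\x\{t\}$ of $M^\sharp$.

Call a continuous map $c\:S^k\x R\to F$ that extends $\rho$ a {\it cycle} if the union of the supports
of all $c(z,t)$, each taken at time $t$, is relatively compact in $M^\sharp$. The closure of this union
is the support of $c$. The condition says precisely that the three components of $c$ are proper, and
the last two are bounded. The first component of a cycle determines its class in $G$. By the
hypothesis, every element of $G$ is the class of a cycle.

For open $V\subset M^\sharp$, let $\Gamma(V)\subset G$ be the set of classes of cycles supported in
$V$. If it is nonempty, it is a subgroup, because we can concatenate and reflect cycles in the variable
$z\in S^k$. Let $K$ be given by Lemma~\ref{baire}. Let $V_0=M^\sharp$, and for $j>0$ let $V_j$ be the
open $\frac1j$-neighborhood of $K$.

Let $F_j$ be the set of points of $F$ whose support at time $j$ lies in $V_j$. It is open in $F$, so
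the ordinary homotopy group $\pi_k\big(F_j,\rho(j)\big)$ is countable. Let $\Gamma_j$ consist of the
classes of the cycles supported in $V_j$ whose restriction to $S^k\x\{j\}$ is trivial in this group.
Then $\Gamma_j$ is a subgroup of countable index in $\Gamma(V_j)$, and so it is non-meager. Also
$\Gamma_0=G$, since $F_0=F$ is contractible.

By Lemma~\ref{series} we have $\gamma_i=\prod_{j\ge j(i)}\delta_{ij}$, with $\delta_{ij}\in\Gamma_j$
and $j(i)\to\infty$. For each pair $(i,j)$ choose a cycle $c_{ij}$ and a null-homotopy in $F_j$ that
witness $\delta_{ij}\in\Gamma_j$. Let $E'$ be the cluster whose spheres are indexed by these pairs,
with $n_{ij}=j$. This makes sense because only finitely many pairs have a given $j$. Map $E'$ to $F$ by
$\rho$ on $R$, by $c_{ij}$ on the $(i,j)$th copy of $S^k\x[j,\infty)$, and by the null-homotopy on its
cap.

The supports of the images of all points of $E'$, taken at the times given by $\ell$, lie in a compact
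subset of $M^\sharp$. Indeed, they lie in the union of $K$ and of finitely many compact subsets of
$V_j$ for each $j$. Since $\ell$ is proper, the components of our map are a proper map $e\:E'\to E$,
a proper bounded map $g'\:E'\to A$, and a proper bounded homotopy $ge\simeq\phi g'$.

Let $\gamma'_{ij}\in G(E')$ be the classes of the spheres of $E'$. By (E1),
$e_*\gamma'_{ij}=\delta_{ij}$. The products $\gamma_i'=\prod_{j\ge j(i)}\gamma'_{ij}$ converge in
$G(E')$ and tend to $1$ as $i\to\infty$. By continuity, $e_*\gamma_i'=\gamma_i$. By (E2) there is a map
$s\:E\to E'$ with $s_*\gamma_i=\gamma_i'$, and again by (E2) we have $es\simeq\id$. Thus
$g\simeq ges\simeq\phi g's$.
\end{proof}

\begin{corollary} \label{cluster-trivial}
If $g\in[E,X]$ induces the trivial homomorphism $G(E)\to\pi_k(X)$, then $g$ is the class of $r\ell$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{cluster-lifting} to the approaching map $r\:R=A_{pt}\to A$. We get $g\simeq rg'$ for
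some $g'\:E\to R$, and $g'$ is linearly homotopic to $\ell$.
\end{proof}

\subsection{The Whitehead theorems}

Every infinite locally finite tree is properly dominated by a tree as in Lemma~\ref{tree-cluster}.
To see this, collapse the finite branches and then attach a new ray at each vertex. The new tree
retracts onto the collapsed one by a map preserving $\ell$. For a finite tree $T$, the complex
$\M(T,X)$ is contractible. So in the arguments below it suffices to consider trees as in
Lemma~\ref{tree-cluster}.

\begin{proof}[Proof of Theorem \ref{main-wh}]
By Theorem~\ref{trees} it suffices to show that $\M(T,X)\to\M(T,Y)$ is a weak equivalence. Both
complexes are connected by Lemma~\ref{connected}. For $k\ge1$, Lemma~\ref{tree-cluster} identifies the
induced homomorphism on $\pi_k$ with $[E,X]\to[E,Y]$.

Since $\pi_k(X)\to\pi_k(Y)$ is surjective, this homomorphism is surjective by
Lemma~\ref{cluster-lifting}. If $g$ lies in its kernel, then $\phi_*g_*G(E)=1$. Since
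$\pi_k(X)\to\pi_k(Y)$ is injective, $g_*G(E)=1$. So $g$ is trivial by
Corollary~\ref{cluster-trivial}.
\end{proof}

\begin{lemma} \label{sc-fillings}
If $X$ is connected and locally path-connected and $\pi_1(X)=1$, then $X$ has null fillings.
\end{lemma}

\begin{proof}
By Lemmas \ref{connected} and \ref{tree-cluster} and Corollary~\ref{cluster-trivial}, $\M(\Phi,X)$ is
simply connected for each finite disjoint union $\Phi$ of locally finite trees.

A null sequence of maps $S^j\to A$, $j\le1$, lies in a bounded telescope $\Theta$. Let $\Theta'$ be
given by Lemma~\ref{coloring}, with domination $q\:\Theta'\to\Theta$. After a null sequence of
homotopies, the spheres are the $q$-images of spheres in $\Theta'$ that tend to infinity. Push each of
these into a single term of the inverse sequence, and then into its $1$-skeleton. So we may assume that
they lie in $\Theta'_1$.

The complex $\M(\Theta_1',X)$ fibers over the connected complex $\M(\Phi_0,X)$. Each fiber is a space
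of paths between two points of $\M(\Phi_1,X)$, so it is connected. Hence $\M(\Theta_1',X)$ is
connected, and $q|_{\Theta_1'}$ is properly and boundedly homotopic to a map that factors through the
ray $r$. A sequence of spheres in $R$ tending to infinity bounds a sequence of disks tending to
infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sc}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) and (1)$\Rightarrow$(6) are known
\cite{FS1}. Theorem~\ref{main-hom} gives (4)$\Rightarrow$(5). Lemma~\ref{sc-fillings} and
Proposition~\ref{hurewicz} give (5)$\Rightarrow$(1). Theorem~\ref{main-wh} gives
(6)$\Rightarrow$(1).
\end{proof}

\section{Examples}

\begin{example} \label{no-ucf}
We use the classical construction of totally disconnected Polish spaces of positive dimension
(see \cite{RSW}). Let $C$ be the Cantor set and $n>0$. The compact subsets of $C\x S^n$ that project
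onto $C$ form a compactum in the Hausdorff metric. So they can be listed as $F_c$, $c\in C$, with $F_c$
depending continuously on $c$.

The compactum $F=\{(c,y)\mid(c,y)\in F_c\}$ projects onto $C$. By the selection lemma of Bourbaki used
in \cite{RSW}, it contains a $G_\delta$ set $X$ that meets each fiber in exactly one point. Compact
subsets of $X$ embed in $C$, so $H_k(X)=0$ for $k>0$.

On the other hand, every open $U\supset X$ contains a whole fiber $\{c\}\x S^n$. Otherwise the
complement of $U$ is some $F_c$, and it contains the point of $X$ over $c$. So the generator of
$H^n(S^n)$ pulls back nontrivially to every such $U$, and hence to $X$. Thus $H^n(X)\ne0$.
\end{example}

\begin{example} \label{archipelago}
This is an archipelago space in the sense of \cite{CHM}, built from acyclic complexes
(compare \cite{KR}). Let $B$ be a finite acyclic $2$-complex with nontrivial fundamental group.

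In the Hilbert space take copies $B_i$ of $B$ that contain $0$, lie in mutually orthogonal
finite-dimensional subspaces, and have diameters tending to zero. Take orthonormal vectors $u_i$, $v_i$
orthogonal to all these subspaces. Using linear cones, let
\[X=\bigcup_i\,v_i*B_i,\qquad X_n=X\cup\bigcup_{i>n}\,(u_i/i)*B_i.\]
Then $X$ is a connected, locally connected, $3$-dimensional Polish space. It is a coronated polyhedron,
since $X\but\{0\}$ is a polyhedron.

For $i>n$, the $i$th piece of $X_n$ with the point $v_i$ removed can be contracted to $0$: push it down
to $B_i$, and then contract the small cone $(u_i/i)*B_i$. These deformations are jointly continuous
at $0$. It follows that $X_n$ is locally contractible, and so it is an ANR.

A compact subset of $X_n$ contains only finitely many $v_i$, so it can be deformed into a finite wedge
of pieces. Each piece is either a cone or the suspension of $B$, and so is contractible. Hence the ANR
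$X_n$ is contractible. Every neighborhood of $X$ in $X_0$ contains some $X_n$. So the $X_n$ form a
resolution of $X$ (compare \cite{Cor}), and $X\to pt$ is a strong shape equivalence.

However, $\pi_1(X,0)\ne1$. Let $\gamma$ run in turn around an essential loop in each $B_i$. A compact
$K\subset X$ that contains this loop misses some $v_i$. The set $X\but\{v_i\}$ retracts onto $B_i$, and
the retraction takes $\gamma$ to an essential loop. So $\gamma$ is nontrivial in $\pi_1(K,0)$.

Thus $X\to pt$ satisfies the conditions of Theorem~\ref{main-hom}, but it is not a fine shape
equivalence. It also follows that the Steenrod--Sitnikov homotopy groups of coronated polyhedra are not
strong shape invariants, and that there is no exact sequence
\[0\to{\lim}^1\pi_2(X_n)\to\pi_1(X)\to\lim\pi_1(X_n)\to0.\]
This answers the two problems on homotopy groups in \cite{Cor}. Finally, fine shape differs from strong
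shape on locally connected coronated ANRs, which answers a question in \cite{FS1}.
\end{example}

\end{document}
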